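\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\GradAlg}{GradAlg}\DeclareMathOperator{\PGor}{PGor}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sQ}{{\mathcal Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
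\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Local structure of families of Gorenstein algebras\\ defined by regular sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A regular section of the dual of a suitable maximal Cohen--Macaulay module $M$ of rank $r$ over a graded Cohen--Macaulay algebra $B$ cuts out a Gorenstein algebra $A$. Kleppe gave sufficient conditions for $A$ to be unobstructed, with explicit dimension formulas when $B$ is licci and $r\le 3$. We treat every $B$ and every $r\ge2$. When the degree of the section exceeds an explicit bound, we determine the completed local ring of the parameter space at $A$ from the deformations of the pair $(B,M)$, with no vanishing hypothesis. This gives necessary and sufficient conditions for unobstructedness. In every degree we obtain two-sided bounds for the dimension, which contain Kleppe's formulas. Examples show that the degree bound is sharp in rank two, and that none of the cohomological hypotheses of Kleppe's rank two theorem can simply be deleted.
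\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $R$ be a standard graded polynomial ring over an algebraically closed field $k$. Its graded quotients with Hilbert function $H$ are parametrized by the scheme $\GradAlg(H)$ of \cite{K98}, and a quotient is \emph{unobstructed} if it is a smooth point. At a Gorenstein quotient $A$, the completed local ring $\widehat\sO_A$ of this scheme is that of the Hilbert scheme if $\dim A\ge2$, of the postulation Hilbert scheme if $\dim A=1$, and of $\PGor(H)$ if $\dim A=0$. Gorenstein quotients of codimension at most three are unobstructed. In higher codimension one studies families given by a construction, and we consider the one due to Kleppe and Peterson \cite{KP}.

Let $B=R/I$ be a graded Cohen--Macaulay (CM) quotient with canonical module $K$. Let $Z\subset\Spec B$ be a non-empty closed cone of codimension at least two, with complement $U$. We call a graded maximal CM module $M$ \emph{admissible of rank $r\ge2$} if $\widetilde M|_U$ is locally free of rank $r$, the modules $M_i=\HH^0(U,\wedge^i\widetilde M)$, $0\le i\le r$, are maximal CM, and $M_r\simeq K(t)$ for some $t$. A section $\sigma\in(M^*)_s$ gives an exact sequence
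\[
0\to E\to M(-s)\xrightarrow{\ \sigma\ }B\to A\to0,\qquad A=B/J=R/I_A .
\]
It is \emph{regular} if $J$ is a proper ideal of height at least $r$. Then $A$ is Gorenstein (Lemma~\ref{KP}).

The deformations of $A$ were studied by Kleppe \cite{K07} under the assumption $\codim Z\ge r$. His main theorem \cite[Thm.~1]{K07} takes $r=2$, $B$ licci and ${}_s\!\Ext^1_B(M,B)=0$. It shows that $A$ is unobstructed, and computes $\dim\widehat\sO_A$, in two situations:
\begin{itemize}
\item[A)] ${}_t\!\Ext^2_B(S_2M,K)={}_{-s}\!\Ext^2_B(I/I^2,M)=0$;
\item[B)] ${}_{-s}\!\Ext^1_B(I/I^2,M)=0$, and deformations of $M$ lift along all deformations of $B$.
\end{itemize}
There is an analogue for $r=3$ \cite[Thm.~30]{K07}. In higher rank, \cite[Thm.~22]{K07} compares $A$ with $B$, provided that $M$ and $\sigma$ lift along all deformations of $B$. Kleppe and Mir\'o-Roig later refined the method for determinantal rings \cite{KM09,KM23}. In rank two, the passage between $J$ and $M$ is an instance both of the Serre correspondence and of CM approximation. Their deformation theories are developed by Kleppe \cite{K10} and by Ile \cite{I12,I19}.

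We extend both parts of the theorem to all admissible modules over all CM quotients, and we turn part B) into an exact description of $\widehat\sO_A$. For the first part we use the modules
\[
L_i=\coker(\Delta:\wedge^{i+1}M\to M_i\otimes M),\qquad 1\le i\le r,
\]
where $\Delta$ is comultiplication; thus $L_1=S_2M$. Writing dimensions with small letters, put $\alpha_i^q={}_{-is}\!\ext^q_B(I/I^2,M_i)$, $\beta_i^q={}_{(i+1-r)s}\!\ext^q_B(L_i,K(t))$ and
\begin{align*}
\tau&=\sum_{i=0}^r\sum_{q=0}^{i}(-1)^{i-q}\alpha_i^q+\sum_{i=1}^r\sum_{q=0}^{r-i}(-1)^{r-i-q}\beta_i^q-1+(-1)^r\dim K_{t-rs},\\
o&=\sum_{i=0}^r\alpha_i^{i+1}+\sum_{i=1}^r\beta_i^{r+1-i}+{}_0\!\hom_B(\HH_2(R,B,B),A).
\end{align*}

For the second part, let $\sO_{B,M}$ be the hull of those graded deformations of $(B,M)$ in which the determinant of the module remains the twisted canonical module (Definition~\ref{or}). We call $(B,M)$ \emph{unobstructed} if this ring is regular. Put
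\[
m=\dim(M^*)_s,\qquad e={}_s\!\ext^1_B(M,B).
\]
The sections of degree $s$ over any such deformation form the kernel of an $e\times m$ matrix $\Theta$ with entries in the maximal ideal of $\sO_{B,M}$, see \eqref{Theta}. We regard $\sigma$ as a vector in $k^m$.

Finally, let $\iota_i$ be the initial degree of $M_i$. Let $a\ge0$ bound the degrees of the minimal generators and relations of $I$. Let $b$ bound the degrees of the generators of the first three terms of the minimal $B$-free resolution of $M$. Set
\[
s_0=a-\iota_1\ \ \text{if }r=2,\qquad s_0=\max\{a-\iota_1,\ b-\iota_2,\ (r-1)b-\iota_r\}\ \ \text{if }r\ge3 .
\]

\begin{theorem}\label{main}
Let $B$ be any graded CM quotient of $R$, let $M$ be admissible of any rank $r\ge2$, and let $A$ be defined by a regular section $\sigma\in(M^*)_s$.

\smallskip
{\rm A)} One always has
\[
\tau-o\ \le\ \dim_{(A)}\GradAlg(H_A)\ \le\ {}_0\!\hom_R(I_A,A)\ \le\ \tau .
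\]
If $o=0$, then ${}_0\!\HH^2(R,A,A)=0$, and $\GradAlg(H_A)$ is smooth of dimension $\tau$ at $(A)$. If moreover $B$ is unobstructed, the $H_B$-stratum of $A$ has codimension at most ${}_0\!\ext^1_B(I/I^2,J)$. Equality holds if $\operatorname{char}k=0$ and ${}_0\!\hom_R(I,J)$ is minimal among nearby flags $B\to A$.

\smallskip
{\rm B)} Suppose that $s>s_0$, or more generally that
\begin{itemize}
\item[(i)] ${}_0\!\HH^2(R,B,J)=0$,
\item[(ii)] ${}_s\!\Ext^2_B(M,E)=0$ (this is automatic if $r=2$), and
\item[(iii)] $r=2$, or $\codim Z\ge3$, or $s>(r-1)b-\iota_r$.
\end{itemize}
Then $A$ is $H_B$-generic and
\begin{equation}\label{iso}
\widehat\sO_A[[u_1,\dots,u_\kappa]]\ \simeq\ \sQ:=\sO_{B,M}[[z_1,\dots,z_m]]\big/\big(\Theta\cdot(\sigma+z)\big),
\end{equation}
where $\kappa={}_0\!\hom_B(M,M)-{}_s\!\hom_B(M,E)+{}_s\!\ext^1_B(M,E)+{}_0\!\hom_R(I,J)$. For $s>s_0$ the last three terms vanish. In particular, if $e=0$, then $A$ is unobstructed if and only if $(B,M)$ is unobstructed, and in either case
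\[
\dim_{(A)}\GradAlg(H_A)=\dim\sO_{B,M}+m-\kappa .
\]
\end{theorem}

We have $e=0$ if $B$ is Gorenstein, and also for $s\gg0$ if $\Proj B$ is locally Gorenstein. For $s>s_0$ and $e=0$, the singularity at $(A)$ thus depends only on $(B,M)$, up to a smooth factor. Without any condition on $e$ we get the following criterion in the setting of \cite{K07}.

\begin{corollary}\label{cor}
Let $\codim Z\ge r$ and $s\gg0$. All regular sections in $(M^*)_s$ define unobstructed algebras if and only if $(B,M)$ is unobstructed and $\Theta=0$. The last condition says that every element of $(M^*)_s$ extends to every oriented deformation of $(B,M)$.
\end{corollary}

Unobstructedness of the pair is much weaker than Kleppe's assumptions in B); it can hold even when $B$ is obstructed (Example~\ref{dP}). One might hope that it is equivalent to unobstructedness of $A$ with no hypothesis at all. This is false, already for $r=2$ and $B$ of codimension two. It fails for $s=s_0$ with $e=0$ (Example~\ref{sharp}), and for arbitrarily large $s$ with $e=1$ (Example~\ref{exe}). Example~\ref{normal} gives obstructed pairs in which $M$ is the normal module. It shows that Kleppe's result on normal modules \cite[Cor.~5]{K07}, proved for $\codim Z\ge4$, does not extend to $\dim A\le1$.

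We use the flag scheme and the duality with $S_2J$ as in \cite{K06,K07}. Two further tools make arbitrary rank accessible. One is the complex $L_\bullet$, modelled on the resolution of the square of a complete intersection ideal by Buchsbaum and Eisenbud \cite{BE}. The other is a criterion expressing flatness of a deformation of $A$ by the lifting of one Koszul cocycle (Proposition~\ref{flat}).

\subsection{Background}

Modules are finitely generated and graded, and a left subscript denotes a graded piece. We fix an identification $M_r=K(t)$ and write
\[
M'=M(-s),\qquad M'_i=M_i(-is),\qquad L'_i=L_i(-(i+1)s),\qquad K'=M'_r=K(t-rs).
\]
Since $\codim Z\ge2$, a maximal CM module equals its module of sections over $U$. So $M_0=B$ and $M_1=M$.

The tangent space of $\GradAlg(H_A)$ at $(A)$ is ${}_0\!\HH^1(R,A,A)={}_0\!\Hom_R(I_A,A)$, and the algebra cohomology group ${}_0\!\HH^2(R,A,A)$ is an obstruction space. For a $B$-module $Q$ there is an exact sequence
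\begin{equation}\label{AQ}
0\to\Ext^1_B(I/I^2,Q)\to\HH^2(R,B,Q)\to\Hom_B(\HH_2(R,B,B),Q).
\end{equation}
The flag scheme $\GradAlg(H_B,H_A)$ parametrizes surjections $B\to A$. Its tangent space is the fibre product of ${}_0\!\Hom_R(I,B)$ and ${}_0\!\Hom_R(I_A,A)$ over ${}_0\!\Hom_R(I,A)$. Its projection to $\GradAlg(H_B)$ is smooth at $(B\to A)$ if ${}_0\!\HH^2(B,A,A)=0$. Its projection $p$ to $\GradAlg(H_A)$ is smooth there if ${}_0\!\HH^2(R,B,J)=0$. For these facts see \cite[Prop.~4]{K06} and \cite[\S1.1 and \S4]{K07}. The kernel of the tangent map of $p$ is ${}_0\!\Hom_R(I,J)$. The \emph{$H_B$-stratum} is the image under $p$ of a small neighbourhood of $(B\to A)$, and $A$ is \emph{$H_B$-generic} if the image of $p$ contains a neighbourhood of $(A)$.

A module supported on $V(J)$ has $\Ext^q_B(-,K)=0$ for $q<r$. Hence, if $C$ is a complex in homological degrees $\ge0$ whose homology in positive degrees is supported on $V(J)$, then
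\begin{equation}\label{dagger}
\Ext^q_B(\HH_0(C),K')\simeq\Ext^q_B(C,K')\qquad\text{for }q\le r .
\end{equation}
The next lemma is due to Kleppe and Peterson \cite{KP} for $\codim Z\ge r$. We recall the argument because we need the generator it provides.

\begin{lemma}\label{KP}
Contraction $d$ with a regular section makes $M'_\bullet$ a resolution of $A$. The algebra $A$ is Gorenstein of codimension $r$ in $B$, and $\Ext^r_B(A,K')\simeq A$ is generated by the class of the identity map $M'_r\to K'$.
\end{lemma}

\begin{proof}
The formula $d(x\wedge\eta)+x\wedge d\eta=\sigma(x)\eta$ shows that $J$ kills the homology. All terms have $J$-depth at least $r$, so the acyclicity lemma applies. It follows that $\depth A\ge\dim B-r$, and $A$ is CM of codimension $r$. As the $M_i$ are maximal CM, $\Hom(M'_\bullet,K')$ computes $\Ext_B(A,K')$. The wedge product on $U$ identifies $\Hom(M'_i,K')$ with $M'_{r-i}$, and the last differential becomes $\sigma:M'\to B$. Its cokernel is $A$.
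\end{proof}

Deformations are graded and are taken over local Artinian $k$-algebras $S$ with residue field $k$. Those of $B$ are flat quotients $B_S$ of $R\otimes_kS$. The relative canonical module $K_S$ is a deformation of $K$ to $B_S$. It is the only one up to isomorphism, because $\Ext^1_B(K,K)=0$.

\begin{definition}\label{or}
A deformation $(B_S,M_S)$ of $(B,M)$ is \emph{oriented} if the map $\wedge^rM\to M_r=K(t)$ lifts to a map $\wedge^rM_S\to K_S(t)$ of degree zero.
\end{definition}

If $\codim Z\ge3$, every deformation is oriented, since the successive obstructions to a lifting lie in $\HH^1(U,\sO_U)=0$. In general a lifting is an isomorphism on $U$, and hence is unique up to a unit of $S$. After rescaling, liftings therefore glue over fibre products $S_1\times_SS_2$ with $S_2\to S$ surjective. So the oriented deformations satisfy the Rim--Schlessinger condition. Their tangent space is finite dimensional, and by \cite{Rim} they have a miniversal formal family. Its base ring is $\sO_{B,M}$.

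Lift a free resolution of $M'$ to this family, dualize it, and take the part of degree zero. We get a complex of finite free $\sO_{B,M}$-modules whose reduction computes ${}_s\!\Ext_B(M,B)$. After splitting off trivial summands, its first differential is a matrix $\Theta$ of size $e\times m$ with entries in the maximal ideal. For the deformation induced by any local map $\sO_{B,M}\to S$ we have, functorially,
\begin{equation}\label{Theta}
{}_s\!\Hom_{B_S}(M_S,B_S)=\ker(\Theta:S^m\to S^e).
\end{equation}
The following result is proved in the appendix. For $r=2$ it has no hypotheses.

\begin{theorem}\label{flag}
Taking the cokernel of a deformed section defines a morphism from the formal spectrum of $\sQ$ to the completion of $\GradAlg(H_B,H_A)$ at $(B\to A)$. Under conditions {\rm(ii)} and {\rm(iii)} of Theorem~\ref{main} it is smooth, of relative dimension
\[
{}_0\!\hom_B(M,M)-{}_s\!\hom_B(M,E)+{}_s\!\ext^1_B(M,E).
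\]
\end{theorem}

\section{Families of Gorenstein quotients of any codimension on Cohen--Macaulay algebras}

We start with a more precise form of \cite[Lem.~17]{K07}.

\begin{lemma}\label{S2}
We have $\Hom_B(S_2J,K')=K'$ and $\Ext^q_B(S_2J,K')=0$ for $0<q<r-1$. Moreover $\Ext^r_B(S_2J,K')\simeq\HH^2(B,A,A)$, and there is an exact sequence
\[
0\to A\to\Ext^{r-1}_B(S_2J,K')\to\HH^1(B,A,A)\to0 .
\]
\end{lemma}

\begin{proof}
Write $J=F/Y$ with $F$ free, and let $Y_0\subset Y$ be the module of Koszul relations. Since $JY\subset Y_0$, we have $S_2J=JF/Y_0$. The complex $[\,Y/Y_0\oplus JF/Y_0\to F/Y_0\,]$ contains the cones of the identity maps of $Y/Y_0$ and of $JF/Y_0$. Dividing by either one, we see that
\[
[\,S_2J\to J\,]\qquad\text{and}\qquad\mathbb L=[\,Y/Y_0\to F/JF\,],
\]
placed in degrees $1$ and $0$, are isomorphic in the derived category of $B$.

The complex $\mathbb L$ is the one of Lichtenbaum and Schlessinger \cite{LS}. As $F/JF$ is free over $A$, we have $\Ext^q_A(\mathbb L,A)=\HH^{q+1}(B,A,A)$ for $q=0,1$. By Lemma~\ref{KP}, $\Ext^q_B(\mathbb L,K')=\Ext^{q-r}_A(\mathbb L,A)$. Also, $\Ext^q_B(J,K')$ is $K'$ for $q=0$, is $A$ for $q=r-1$, and is zero otherwise. Now apply $\Ext_B(-,K')$ to the triangle $S_2J\to J\to\mathbb L$.
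\end{proof}

\begin{lemma}\label{hook}
The maps $d\otimes1$ induce a complex $0\to L'_r\to\dots\to L'_1$ whose cokernel at the right end is $S_2J$. Its other homology modules are supported on $V(J)$.
\end{lemma}

\begin{proof}
We suppress the twists. The map $\Delta$ is determined by $\Delta x=1\otimes x$ and
\begin{equation}\label{Delta}
\Delta(x\wedge\eta)=x\wedge\Delta\eta+(-1)^i\,\bar\eta\otimes x\qquad(x\in M,\ \eta\in\wedge^iM),
\end{equation}
where $\bar\eta$ is the image of $\eta$ in $M_i$. By induction on $i$, it is a map of complexes $\wedge^{\bullet+1}M\to M_\bullet\otimes M$, both in degrees $\ge0$. It is bijective in degree $0$, and its cokernel is $L_\bullet$. Since $dM_2=E$, we have $L_1/dL_2=S_2(M/E)=S_2J$.

Localize at a prime not containing $J$ and choose $x$ with $\sigma(x)=1$. The homotopy $x\wedge-$ shows that $M_\bullet\otimes M$ is exact, and that $\wedge^{\bullet+1}M$ is exact in positive degrees. If $\Delta\eta=0$, then $\bar\eta=0$, because $\Delta$ is injective on $U$. So the homotopy preserves $\ker\Delta$ by \eqref{Delta}, and $\ker\Delta$ is exact. Therefore $\HH_i(L_\bullet)\simeq\HH_{i-1}(\wedge^{\bullet+1}M)=0$ for $i\ge2$.
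\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A) Place $L'_i$ in homological degree $i-1$. The complexes $M'_\bullet$ and $L'_\bullet$ give two spectral sequences
\[
{}_0\!\Ext^q_B(I/I^2,M'_i)\Rightarrow{}_0\!\Ext^{q-i}_B(I/I^2,A),\qquad
{}_0\!\Ext^q_B(L'_i,K')\Rightarrow{}_0\!\Ext^{q+i-1}_B(L'_\bullet,K'),
\]
whose initial terms have dimensions $\alpha_i^q$ and $\beta_i^q$. By Lemma~\ref{hook} and \eqref{dagger}, the second abutment is ${}_0\!\Ext_B(S_2J,K')$ in total degrees $\le r$.

In either spectral sequence, let $c^j$ and $h^j$ be the dimensions of the initial page and of the abutment in total degree $j$. Let $\rho_j$ be the sum of the ranks of all differentials leaving that degree. Then $c^j=h^j+\rho_{j-1}+\rho_j$, so
\[
\sum_{j\le l}(-1)^{l-j}h^j=\sum_{j\le l}(-1)^{l-j}c^j-\rho_l,\qquad h^{l+1}\le c^{l+1}-\rho_l .
\]
Take $l=0$ in the first sequence and $l=r-1$ in the second, and call the two numbers $\rho_l$ respectively $\rho'$ and $\rho''$. Using Lemma~\ref{S2} and \eqref{AQ}, and adding, we obtain
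\begin{align*}
{}_0\!\hh^1(R,B,A)+{}_0\!\hh^1(B,A,A)&=\tau-\rho'-\rho'',\\
{}_0\!\hh^2(R,B,A)+{}_0\!\hh^2(B,A,A)&\le o-\rho'-\rho''.
\end{align*}
Let $\partial:{}_0\!\HH^1(R,B,A)\to{}_0\!\HH^2(B,A,A)$ be the connecting map in the long exact sequence of algebra cohomology for $R\to B\to A$, and put $\rho=\rho'+\rho''+\rank\partial$. That sequence gives
\begin{equation}\label{rho}
{}_0\!\hh^1(R,A,A)=\tau-\rho,\qquad{}_0\!\hh^2(R,A,A)\le o-\rho .
\end{equation}
The local dimension lies between ${}_0\!\hh^1-{}_0\!\hh^2$ and ${}_0\!\hh^1$. This proves the inequalities, and the smoothness when $o=0$.

If $o=0$, then also ${}_0\!\HH^2(B,A,A)=0$, so the flag scheme is smooth at $(B\to A)$ when $B$ is unobstructed. As $\partial=0$, the cokernel of the tangent map of $p$ is that of ${}_0\!\Hom(I,B)\to{}_0\!\Hom(I,A)$. This cokernel is ${}_0\!\Ext^1_B(I/I^2,J)$, because $\alpha_0^1=0$. The dimension of the stratum is at least the rank of the tangent map. In characteristic zero it equals the generic rank. The assertions on the codimension follow.

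\smallskip
B) Let $s>s_0$. Then $J_v=0$ for $v\le a$, which gives (i) and ${}_0\!\Hom_R(I,J)=0$. Condition (iii) is clear. If $r\ge3$, the quotient $E$ of $M_2(-2s)$ vanishes in degrees $\le b+s$, so ${}_s\!\Ext^q_B(M,E)=0$ for $q\le2$. If $r=2$, then $E=K'$, so $\Ext^q_B(M,E)=0$ for $q>0$, while ${}_s\!\Hom_B(M,E)$ is the degree $-s$ part of $M$, which is zero.

Now assume (i)--(iii). Then $p$ is smooth at $(B\to A)$, of relative dimension ${}_0\!\hom_R(I,J)$. In particular $A$ is $H_B$-generic. Composing $p$ with the morphism of Theorem~\ref{flag} gives \eqref{iso}. If $e=0$, then $\sQ=\sO_{B,M}[[z_1,\dots,z_m]]$, and the last assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The meaning of $\Theta=0$ follows from \eqref{Theta}, and sufficiency follows from \eqref{iso}. For the converse, choose $\nu$ with $I(Z)^\nu\Ext^1_B(M,B)=0$. For $s\gg0$ the space $(I(Z)^\nu M^*)_s$ generates $\widetilde M^*$ on $U$. Since $\codim Z\ge r$, its general element $\sigma$ is regular.

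The obstruction to extending $\sigma$ to a first order deformation of $(B,M)$ is its image under a $B$-linear connecting map $M^*\to\Ext^1_B(M,B)$, so it vanishes. Thus the entries of $\Theta\cdot(\sigma+z)$ lie in the square of the maximal ideal of $\sO_{B,M}[[z]]$. A surjection from a local ring onto a regular local ring of the same embedding dimension is an isomorphism. Hence if $\sQ$ is regular, then $\Theta=0$ and $\sO_{B,M}$ is regular.
\end{proof}

\begin{remark}\label{compare}
We explain how the results of \cite{K07} are recovered. Let $B$ be licci. As recalled in the proof of \cite[Thm.~25]{K07}, the modules $\HH_2(R,B,B)$, $\Ext^1_B(I/I^2,B)$ and $\Ext^q_B(I/I^2,K)$, $q\ge2$, all vanish.

(a) The module $L_r$ and the derived tensor product of $K(t)$ and $M$ differ only along $Z$. So $\Ext^q_B(L_r,K(t))\simeq\Ext^q_B(M,B)$ for $q\le1$, that is, $\beta_r^0=m$ and $\beta_r^1=e$. For $r=2$ we find
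\[
o=e+{}_t\!\ext^2_B(S_2M,K)+{}_{-s}\!\ext^2_B(I/I^2,M),
\]
and $\tau$ is term by term the number in \cite[Thm.~1]{K07}. For $r=3\le\codim Z$ we have $\Ext^1_B(\im\Delta,K(t))=\HH^1(U,\sO_U)=0$, where $\Delta$ is the map defining $L_2$. So $\Ext^2_B(L_2,K)$ embeds in $\Ext^2_B(M_2\otimes M,K)$, and the hypotheses of \cite[Thm.~30A]{K07} imply $o=0$.

(b) Let $r=2$ and $e=0$. Every differential counted by $\rho'$ or $\rho''$ has zero source or zero target, because $\alpha_0^1=\alpha_2^2=\beta_2^1=0$. By \eqref{rho},
\begin{equation}\label{tangent}
{}_0\!\hom_R(I_A,A)=\tau-\rank\partial .
\end{equation}

(c) Under the hypotheses of \cite[Thm.~1B]{K07} we have ${}_0\!\Ext^1_B(I/I^2,J)=0$, so (i) holds. The pair $(B,M)$ is unobstructed, see (d), and hence so is $A$. Every element of ${}_0\!\Hom(I,A)$ comes from a first order deformation of $B$. This deformation carries one of $(M,\sigma)$, and hence one of $A$. So $\partial=0$ and the dimension is $\tau$.

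(d) The lifting hypothesis of \cite{K07} does not mention determinants. This matters only if $r=2=\codim Z$, where the proof of \cite[Thm.~22]{K07} uses that the deformations are oriented. In characteristic two we read the hypothesis in that sense.

In other characteristics the literal hypothesis implies the oriented one. Indeed, write $(-)^\vee$ for the dual with values in the relative $K(t)$. An orientation of $M_S$ is an alternating isomorphism $M_S\to M_S^\vee$. The liftings of $M_S$ over a small extension $B_T$ of $B_S$ form a non-empty affine space, on which $(-)^\vee$ acts as an affine involution. The midpoint $M_T$ of an orbit is fixed, so the isomorphism lifts to $M_T\to M_T^\vee$. Its alternating part is an orientation.
\end{remark}

\section{Rank two sheaves on determinantal quotients}

In this section $\operatorname{char}k=0$. We use two standard facts.

First, let $Q$ be maximal CM over $B$ and let $\widetilde Q'$ be locally free on $\Proj B$. Then $\Ext^q_B(Q',Q)=\HH^q_*(\widetilde Q'^*\otimes\widetilde Q)$ for $q\le\dim B-2$.

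Second, let $Q$ be maximal CM over a CM quotient $P/I_0$ of a polynomial ring, and let $P\to R$ be a graded map which preserves the height of $I_0$. The acyclicity lemma gives $\Tor^P_i(Q,R)=0$ for $i>0$. So $Q\otimes_PR$ is maximal CM over $R/I_0R$, and it deforms flatly when the map $P\to R$ is perturbed.

\begin{example}[An unobstructed pair on an obstructed algebra]\label{dP}
Let $D\subset\pp^6$ be the del Pezzo surface of degree six, a linear section of $\pp^2\times\pp^2$. Let $\Proj B\subset\pp^7$ be the cone over $D$. It is a flat limit both of $(\pp^1)^3$ and of a smooth hyperplane section of $\pp^2\times\pp^2$, since both have $D$ as a hyperplane section. These threefolds have different Betti numbers, so the Gorenstein algebra $B$ lies on two components and is obstructed.

Let $M=L\oplus L'$ be induced by $\sO(1,0)\oplus\sO(0,1)$. The bundles $\sO(i,j)$ with $|i-j|\le2$ have no intermediate cohomology on $\pp^2\times\pp^2$, hence none on $D$. So $M$ is admissible with $\codim Z=3$, and $\Ext^1_B(M,M)=0$. Thus $M$ has at most one deformation to a given $B_S$. It has the form $L_S\oplus L'_S$, because the obstruction to lifting a direct sum is the direct sum of the obstructions.

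The orientation pairs the three generators of $L_S$ with those of $L'_S$. This gives a $3\times3$ matrix of linear forms whose $2\times2$ minors vanish in $B_S$, and by Nakayama's lemma they generate its ideal. Lifting the matrix lifts both $B_S$ and $M_S$. So $(B,M)$ is unobstructed. By Theorem~\ref{main}B), every regular section of degree $s>s_0$ defines an unobstructed Gorenstein algebra of codimension six.
\end{example}

In the remaining examples $B$ is CM of codimension two, and hence licci. Let $\Sigma=\pp^1\times\pp^2\subset\pp^5=\Proj P$ have coordinate ring $B_\Sigma$ and normal module $N$. Then $\omega_\Sigma=\sO(-2,-3)$, and the normal bundle is $\sN=\sO(2)\boxtimes T$, where $T$ is the tangent bundle of $\pp^2$. The group $\HH^1(\sO(i,j))$ is non-zero exactly when $i\le-2$ and $j\ge0$, and $\HH^2(\sO(i,j))$ exactly when $i\ge0$ and $j\le-3$. So $\HH^0_*(\sO(i,j))$ is maximal CM for $-1\le i-j\le2$.

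\begin{example}[The bound $s>s_0$ is sharp]\label{sharp}
Take $B=B_\Sigma$, $s=0$ and
\[
\widetilde M=\sO(-4,-3)\oplus\sO(-1,-3),\qquad\text{respectively}\qquad\widetilde M=\sO(-3,-3)\oplus\sO(-2,-3).
\]
In both cases $a=\iota_1=3$, so $s=s_0$. General sections define smooth arithmetically Gorenstein curves $X$, respectively $X^\circ$, of degree $24$ and genus $37$ in $\pp^5$. We have
\[
e=0,\qquad{}_t\!\Ext^2_B(S_2M,K)={}_0\!\Ext^2_B(M,M)=0 .
\]
So $M$ lifts along all deformations of $B$, and $(B,M)$ is unobstructed. Also ${}_0\!\HH^2(B,A,A)=0$, so the tangent space has dimension $\tau$ by \eqref{tangent}.

The K\"unneth formula gives $\alpha_0^0=24$, $\beta_2^0=70$ and $\beta_1^1-\beta_1^0=-3$. Since $\hh^1(T(-3))=1$, it gives $\alpha_1^1=2$, respectively $\alpha_1^1=1$. The other $\alpha_i^q$ occurring in $\tau$ vanish, as does $K_t$. Hence $\tau=92$ at $X$ and $\tau=91$ at $X^\circ$.

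On $\pp^1$ the bundle $\sO(3)\oplus\sO(2)$ specializes to $\sO(4)\oplus\sO(1)$. The section defining $X$ extends to this family because $e=0$. Thus $X$ is a flat limit of curves of the second kind, whose tangent spaces are smaller, and $X$ is obstructed. In particular, the condition on $\Ext_B(I/I^2,M)$ cannot be deleted from either part of \cite[Thm.~1]{K07}.
\end{example}

\begin{example}[The equations in \eqref{iso} are needed]\label{exe}
Let $B=B_\Sigma[x]$ and
\[
M=\HH^0_*\big(\sO(0,1)\oplus\sO(-1,-3)\big)\otimes_kk[x].
\]
This module is admissible with $\codim Z=4$. The bundle $\sO^2\oplus\sO(1,4)\oplus\sO(-1,-4)$ has no $\HH^2$ in twists $\le0$. So ${}_0\!\Ext^2_B(M,M)={}_t\!\Ext^2_B(S_2M,K)=0$, and $(B,M)$ is unobstructed. For $s\gg0$ all hypotheses of both parts of \cite[Thm.~1]{K07} hold, except that $e=1$.

Choose $v\in\HH^1(\sO(-3,0))$ and $w\in\HH^0(\sO(1,0))$ whose product in $\HH^1(\sO(-2,0))$ is non-zero. Then $x^4v\in{}_0\!\Ext^1_B(M,M)$ and $x^{s-1}w\in(M^*)_s$ have non-zero Yoneda product. So this section does not extend to this first order deformation, and $\Theta\ne0$. By Corollary~\ref{cor}, for every $s\gg0$ some regular section defines an obstructed algebra.
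\end{example}

\begin{example}[Normal modules in low dimension]\label{normal}
Let $\dim R$ be $4$ or $5$. Consider a six-dimensional space of forms of degree $\ell$ without common zeros, and let $g$ be a general basis, arranged as a $2\times3$ matrix. It defines a map $P\to R$; we multiply the degrees of $P$ by $\ell$ when tensoring with $R$. Put $B=B_\Sigma\otimes_PR$. By Kleiman's transversality theorem, $\Proj B$ is a smooth curve in $\pp^3$ or a smooth surface in $\pp^4$. Its normal module $M=\Ext^1_R(I,I)=N\otimes_PR$ is admissible with $t=\dim R$, and $e=0$ for $s\gg0$. We claim that
\begin{equation}\label{claim}
\beta_1^0=0,\qquad\beta_1^1=3\dim\HH_1(g;R)_{2\ell},
\end{equation}
where $\HH_i(g;R)$ denotes Koszul homology.

Put $D^q=\Ext^q_{B_\Sigma}(S_2N,K_{B_\Sigma}(6))$. For $q\le2$ this is $\HH^q_*(\sO\boxtimes S^2T(-3))$. Use Serre duality and the sequence
\[
0\to\sO(1)^3\to\sO(2)^6\to S^2T\to0 .
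\]
They show that $S^2T(v-3)$ has sections only for $v\ge1$, and has $\HH^2$ only for $v\le-4$. Its $\HH^1$ has dimension three for $v=-1,-2$ and vanishes otherwise. So $D^0$ lies in positive degrees, $D^1=0$ and $D^2=k(2)^3$. The same sequence shows that $\HH^0_*(S^2\sN)$ is generated by products of elements of $N_{-1}=\HH^0(\sO(1))\otimes\HH^0(T(-1))$. Hence $\HH^1_{\mathfrak m}(S_2N)=0$, and $D^3=0$ by local duality.

Let $G$ be a $B_\Sigma$-free resolution of $N$, and put $C=\Hom(S_2G,K_{B_\Sigma}(6))$. The higher homology of $S_2G$ has finite length, so $\HH^q(C)=D^q$ for $q\le4$, as in \eqref{dagger}. Since $G\otimes_PR$ resolves $M$, we similarly get $\HH^q(C\otimes_PR)=\Ext^q_B(S_2M,K(t))$ for $q\le2$. The terms of $C$ are Tor-independent of $R$, so there is a spectral sequence
\[
\Tor_i^P(\HH^q(C),R)\Rightarrow\HH^{q-i}(C\otimes_PR).
\]
For $q>0$ the module $\HH^q(C)$ has finite length, and its terms vanish for $i>2$ because $\dim R\ge4$. In total degree one only $\Tor_1^P(D^2,R)$ remains, and no differential meets it. In total degree zero there remain $D^0\otimes R$ and $\Tor_2^P(D^2,R)$. Both vanish in internal degree zero; for the second, $\HH_2(g;R)_{2\ell}=0$ since the forms are linearly independent. This proves \eqref{claim}.

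Now let $s\gg0$. Then $(M^*)_s=(I/I^2)_s$, so $\sigma$ is the determinant of a $3\times3$ matrix obtained by adding a row to $g$. The ideal $I_A$ is generated by the $2\times2$ minors of this matrix, cf.\ \cite[\S4]{KM09}. By the Gulliksen--Neg{\aa}rd resolution \cite{GN}, the matrices of these degrees whose minors have height four give an irreducible flat family.

Every element of ${}_0\!\Hom(I,A)={}_0\!\Hom(I,B)$ is induced by a perturbation of $g$, and hence by a deformation of $A$. So $\partial=0$. The numbers ${}_0\!\hom(I,B)$ and $\dim(I/I^2)_s$ depend only on $\dim R$, $\ell$ and $s$, by the resolutions in \cite[Rem.~35]{K07}. Now \eqref{tangent}, \eqref{claim} and the Euler characteristic of the Koszul complex give
\[
{}_0\!\hom_R(I_A,A)=3\dim(R/(g))_{2\ell}+\text{a number independent of $g$ and $\sigma$}.
\]
Take the span of the powers $x_i^\ell$ of all variables together with the following forms.
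\[
\begin{array}{c|c|l|c}
\dim R&\ell&\text{further forms}&\dim(R/(g))_{2\ell}\\\hline
4&3&x_1^2x_2,\ \ x_1x_2^2&3\\
4&3&x_1^2x_2,\ \ x_3^2x_4&1\\
5&2&x_1x_2&2\\
5&2&x_1x_2+x_3x_4&0
\end{array}
\]
In the first and third rows, the tangent dimension is not minimal in the irreducible family. So in these cases \emph{every} regular section of degree $s\gg0$ defines an obstructed Gorenstein algebra of codimension four. Its dimension is $0$, respectively $1$. By Theorem~\ref{main}B), the pair $(B,M)$ is obstructed.

On the other hand, for $s=2\ell$ a minor of $g$ is a regular section whose zero locus is the complete intersection of its four entries. Thus for small $s$ an obstructed pair can define an unobstructed algebra.
\end{example}

\section{Appendix: Deformations of a section and of its zero locus}

We return to arbitrary characteristic. Let $(F_\bullet,\phi_\bullet)$ be the minimal $B$-free resolution of $M'$, and put $F=F_0$. Consider the composite maps
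\[
f:F\to M'\xrightarrow{\ \sigma\ }B,\qquad\theta:\wedge^rF\to\wedge^rM'\to K'.
\]
The Koszul complex $(\wedge^\bullet F,d)$ of $f$ maps to $M'_\bullet$, inducing the identity of $A$. By \eqref{dagger} and Lemma~\ref{KP}, $\theta$ is a cocycle whose class generates $\HH^r(\Hom(\wedge^\bullet F,K'))\simeq A$.

\begin{proposition}\label{flat}
Let $B_S$ be a deformation of $B$, and let $f_S:F_S\to B_S$ be any homogeneous lifting of $f$, with $F_S$ free. Then $A_S=\coker f_S$ is flat over $S$ if and only if $\theta$ lifts to a map $\theta_S:\wedge^rF_S\to K'_S$ of degree zero with $\theta_Sd=0$.
\end{proposition}

\begin{proof}
Choose a homogeneous $B$-regular sequence of length $r$ in $J$, and lift it to a sequence $\mathbf x$ in $\im f_S$. It is regular on $B_S$ and on $K'_S$, and the quotients $C_S=B_S/(\mathbf x)$ and $\omega_S=K'_S/\mathbf xK'_S$ are flat over $S$. Let $C$ and $\omega$ be their reductions. Up to twist, $\omega$ is the canonical module of $C$.

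By \cite[Thm.~1.6.16]{BH}, the complex $\Hom(\wedge^\bullet F_S,K'_S)$ is exact in degrees $<r$. Its $r$-th cohomology is $\Hom(A_S,\omega_S)$, up to twist. This identification is a composite of connecting maps, so it is compatible with reduction to $k$. The class of $\theta$ corresponds to a generator $\gamma$ of $\Hom(A,\omega)\simeq A$. Its annihilator in $A$ is zero, so $\gamma:A\to\omega$ is injective. Coboundaries always lift, and we may pass to homogeneous components. Hence $\theta_S$ exists if and only if $\gamma$ lifts to a map $A_S\to\omega_S$.

Suppose that $\gamma$ lifts. A $k$-basis of $A$ lifts to a generating set of the $S$-module $A_S$. The images of these generators in the free $S$-module $\omega_S$ are independent modulo $\mathfrak m_S$, hence independent over $S$. So $A_S$ is free.

Conversely, let $A_S$ be flat. Then $\Ext^1_{C_S}(A_S,\omega)=\Ext^1_C(A,\omega)$, and this vanishes because $A$ is maximal CM over $C$. The module $\mathfrak m_S\omega_S$ is filtered by copies of $\omega$. So $\Ext^1_{C_S}(A_S,\mathfrak m_S\omega_S)=0$, and $\gamma$ lifts.
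\end{proof}

By a \emph{triple} over $S$ we mean an oriented deformation $(B_S,M_S)$ together with a lifting $\sigma_S:M'_S\to B_S$ of $\sigma$.

\begin{proposition}\label{lift}
For every triple, $A_S=\coker\sigma_S$ is flat over $S$. Assume {\rm(ii)} and {\rm(iii)} of Theorem~\ref{main}, and let $T\to S$ be a surjection with kernel of length one. Then every lifting $B_T\to A_T$ of the flag $B_S\to A_S$ comes from a lifting of the triple.
\end{proposition}

\begin{proof}
Lift $F_\bullet$ to a resolution $F_{\bullet,S}$ of $M'_S$. The orientation gives a lifting $\theta_S:\wedge^rF_S\to\wedge^rM'_S\to K'_S$ of $\theta$. The map $\theta_Sd$ factors through $\wedge^{r+1}M'_S$, which is supported on $Z$, so it is zero. By Proposition~\ref{flat}, $A_S$ is flat.

\smallskip
\emph{Lifting the module.} The ideal $J_T=\ker(B_T\to A_T)$ is flat over $T$ and lifts $J_S=\im\sigma_S$. Lift $f_S:F_S\to J_S$ to $f_T:F_T\to J_T$. By flatness, $\ker f_T\to\ker f_S$ is surjective, with kernel $\ker f$. So we can lift the differentials of $F_{\bullet,S}$ to maps $\phi_{i,T}$ such that $f_T\phi_{1,T}=0$.

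The product $\phi_{1,T}\phi_{2,T}$ vanishes over $S$, so it is a map $F_2\to\ker f$. Compose it with
\[
\ker f\to\ker f/\im\phi_1=E .
\]
The result is a cocycle, because $\phi_{1,T}(\phi_{2,T}\phi_{3,T})$ takes values in $\im\phi_1$. By (ii) it equals $\psi\phi_2$ for some $\psi:F_1\to E$. Lift $\psi$ to $\ker f$ and subtract it from $\phi_{1,T}$. Now $\phi_{1,T}\phi_{2,T}$ takes values in $\im\phi_1$, and a correction of $\phi_{2,T}$ makes it zero. Then all relations of $\phi_1$ lift, so $M'_T=\coker\phi_{1,T}$ is a flat lifting of $M'_S$. The map $f_T$ induces $\sigma_T:M'_T\to B_T$, with image $J_T$.

\smallskip
\emph{The lifting is oriented.} This is automatic if $\codim Z\ge3$. If $r=2$, then $\ker\sigma_T$ is a deformation of $E=K'$, so it is isomorphic to $K'_T$. The map $x\wedge y\mapsto\sigma_T(x)y-\sigma_T(y)x$ is then an orientation.

Finally let $s>(r-1)b-\iota_r$. As $A_T$ is flat, Proposition~\ref{flat} gives a cocycle $\theta_T$ lifting $\theta$. We show that it factors through $\wedge^rM'_T$. It suffices to prove $\theta_T(y\wedge-)=0$ when $y$ is the image of a basis element under $\phi_{1,T}$. Since $f_T(y)=0$, we have
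\[
\theta_T(y\wedge d\eta)=-\theta_Td(y\wedge\eta)=0 .
\]
Thus $\theta_T(y\wedge-)$ is a cocycle on $\wedge^{r-1}F_T$. The cohomology vanishes there, so it is the coboundary of a map $\wedge^{r-2}F_T\to K'_T$ of degree $\deg y\le b+s$. This map sends the basis elements to elements of degree at most $(r-1)(b+s)$. But $K'_T$ starts in degree $\iota_r+rs>(r-1)(b+s)$. So the map is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flag}]
By \eqref{Theta}, a local map $\sQ\to S$ is the same as a local map $\sO_{B,M}\to S$ together with a lifting of $\sigma$ to the induced deformation. So it gives a triple, and hence a flag by Proposition~\ref{lift}. A lifting of this flag to $T$ comes from a lifting of the triple. By versality, the latter is induced by a lifting $\sQ\to T$. This proves smoothness.

The relative dimension is the dimension of the kernel of the tangent map, which we compute in two steps. The tangent space of $\sQ$ maps onto the space of isomorphism classes of triples over $k[\epsilon]$. By miniversality, an element of the kernel is trivial on $\sO_{B,M}$. It is therefore a section $\sigma+\epsilon z$ obtained from $\sigma$ by an automorphism $1+\epsilon h$ of $M[\epsilon]$. So this kernel is $\sigma\circ{}_0\!\Hom_B(M,M)$, of dimension ${}_0\!\hom_B(M,M)-{}_s\!\hom_B(M,E)$.

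Next, a triple over $k[\epsilon]$ with trivial flag consists of an extension of $B$-modules
\[
0\to M'\xrightarrow{\ \epsilon\ }M'_\epsilon\to M'\to0
\]
and a $B$-linear map $\psi:M'_\epsilon\to J$ with $\psi\epsilon=\sigma$, namely the coefficient of $\epsilon$ in the section. The kernel of $\psi$ is an extension of $M'$ by $E$. Pushing out along $E\to M'$ reverses this construction. So these triples form the space ${}_s\!\Ext^1_B(M,E)$. Adding the two dimensions gives the stated number.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.
\bibitem{BE} D.~A.~Buchsbaum, D.~Eisenbud, Generic free resolutions and a family of generically perfect ideals, \emph{Adv. Math.} 18 (1975), 245--301.
\bibitem{GN} T.~H.~Gulliksen, O.~G.~Neg{\aa}rd, Un complexe r\'esolvant pour certains id\'eaux d\'eterminantiels, \emph{C. R. Acad. Sci. Paris S\'er. A} 274 (1972), 16--18.
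\bibitem{I12} R.~Ile, Cohen--Macaulay approximation in fibred categories, \emph{J. Algebra} 367 (2012), 142--165; arXiv:1103.2712.
\bibitem{I19} R.~Ile, Versal deformations of pairs and Cohen--Macaulay approximation, arXiv:1907.08970.
\bibitem{K98} J.~O.~Kleppe, The smoothness and the dimension of $\PGor(H)$ and of other strata of the punctual Hilbert scheme, \emph{J. Algebra} 200 (1998), 606--628.
\bibitem{K06} J.~O.~Kleppe, Maximal families of Gorenstein algebras, \emph{Trans. Amer. Math. Soc.} 358 (2006), 3133--3167.
\bibitem{K07} J.~O.~Kleppe, Unobstructedness and dimension of families of Gorenstein algebras, \emph{Collect. Math.} 58 (2007), 199--238; corrected version, arXiv:math/0703129.
\bibitem{K10} J.~O.~Kleppe, Moduli spaces of reflexive sheaves of rank 2, \emph{Canad. J. Math.} 62 (2010); arXiv:0803.1077.
\bibitem{KM09} J.~O.~Kleppe, R.~M.~Mir\'o-Roig, Ideals generated by submaximal minors, \emph{Algebra Number Theory} 3 (2009); arXiv:0805.0545.
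\bibitem{KM23} J.~O.~Kleppe, R.~M.~Mir\'o-Roig, Deformation and unobstructedness of determinantal schemes, \emph{Mem. Amer. Math. Soc.} 286 (2023); arXiv:2007.12119.
\bibitem{KP} J.~O.~Kleppe, C.~Peterson, Maximal Cohen--Macaulay modules and Gorenstein algebras, \emph{J. Algebra} 238 (2001), 776--800.
\bibitem{LS} S.~Lichtenbaum, M.~Schlessinger, The cotangent complex of a morphism, \emph{Trans. Amer. Math. Soc.} 128 (1967), 41--70.
\bibitem{Rim} D.~S.~Rim, Formal deformation theory, Expos\'e VI in SGA 7 I, Lecture Notes in Math. 288, Springer, 1972.
\end{thebibliography}}

\end{document}
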